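\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{proposition}[theorem]{PROPOSITION}
\newtheorem{lemma}[theorem]{LEMMA}
\theoremstyle{definition}
\newtheorem{example}[theorem]{EXAMPLE}
\newtheorem{examples}[theorem]{EXAMPLES}
\newcommand{\R}{\mathbb R}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}

\title{Harmonically bounded solutions of semi-linear equations
with oscillating absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bogdan and Hansen characterized the positive harmonic functions $h$ for which
$Lu=\vp(\cdot,u)\mu$ has a positive solution with the boundary behavior of $h$,
provided $\vp(x,t)$ increases with $t$. We study how much of this monotonicity
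is needed.

For symmetric operators, local or not, it is enough that
$\vp(x,t)\le\vp(x,t+\ell(x))$ for a single step $\ell(x)$ satisfying a Dini
condition. Their criterion, applied to the mean of $\vp$, then characterizes the
existence of an energy minimizing solution. The Dini condition is sharp, and
symmetry cannot be omitted.

For $Lu=f(u)$ on a Lipschitz domain, $L$ being the Laplacian or a fractional
Laplacian, the averaged criterion is necessary for the existence of any solution,
for every continuous $f\ge0$. It is sufficient if the means of $f$ over intervals
of length $t/\log^\beta t$, $\beta>1$, are controlled by its means over $[0,t]$.
This fails for every $\beta<1$, already in the unit disc.
\end{abstract}

\section{Introduction}

Our subject is the equation
\begin{equation}\label{pde}
 Lu=\vp(\cdot,u)\mu\quad\text{on }U
\end{equation}
for functions $\vp$ which may oscillate in the second variable. We use the
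framework of Bogdan and Hansen \cite{BH}. Thus $U$ is an open set in a balayage
space, $G$ is the Green function for $L$ on $U$, and $\mu$ is a positive measure
on $U$. The function $\vp\ge0$ on $U\times\R$ is Borel measurable, continuous in
$t$, and zero for $t\le0$. We fix a function $h\ge0$ which is harmonic and
strictly positive on $U$, put $\vp^*(x):=\sup_{t\le h(x)}\vp(x,t)$, and always
assume that $G(1_K\vp^*\mu)<\infty$ for compact $K\subset U$. For increasing
$\vp$ this is the $h$-properness of \cite{BH}. The question is their
\begin{itemize}
\item Problem 1: Does \eqref{pde} have a solution $u\ge0$ for which $h-u$ is a
potential on $U$?
\end{itemize}
As in \cite[Proposition 2.1]{BH}, this amounts to
\begin{equation}\label{int}
 u+G(\vp(\cdot,u)\mu)=h,
\end{equation}
and by a \emph{solution} we mean a Borel function $u\ge0$ satisfying \eqref{int}.
The standard examples are
\begin{itemize}
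\item[(i)] the Laplacian $L=\Delta$, for which we put $\alpha:=2$,
\item[(ii)] the fractional Laplacian $L=-(-\Delta)^{\alpha/2}$, $0<\alpha<2\wedge d$,
\item[(iii)] the heat operator.
\end{itemize}

A Borel set $A\subset U$ is \emph{thin} if some real potential on $U$ majorizes
$h$ on $A$. For a function $\psi\ge0$ on $U\times(0,\infty)$ consider the condition
\begin{itemize}
\item[(BH)] For every $\eta\in(0,1)$ there is a thin set $A$ with
$G(1_{U\setminus A}\psi(\cdot,\eta h)\mu)<\infty$.
\end{itemize}
The main theorem of \cite{BH} (Theorems 1.1, 2.3 and 6.14 there) states that, for
\emph{increasing} $\vp$, a solution exists if and only if $\vp$ satisfies (BH).

We shall work with the primitive and the mean of $\vp$,
\[
 \Phi(x,t):=\int_0^t\vp(x,s)\,ds,\qquad \bar\vp(x,t):=\Phi(x,t)/t .
\]
Suppose that $L$ is symmetric, with Dirichlet space $(\F,\E)$, in the sense of
Section~\ref{setting}. This covers (i) and (ii) for arbitrary $U$. A solution $u$
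is \emph{minimizing} if
\begin{equation}\label{min}
 \int\chi\,\vp(\cdot,u)\,d\mu\le\tfrac12\E(\chi)
 +\int\bigl(\Phi(\cdot,u+\chi)-\Phi(\cdot,u)\bigr)\,d\mu
\end{equation}
for all bounded $\chi\in\F$ having compact support and satisfying $u+\chi\le h$.
In case~(i) this says that adding $\chi$ does not lower
$\frac12\int|\nabla u|^2dx+\int\Phi(\cdot,u)\,d\mu$.

We fix a potential $g=G\nu$ with $0<g\le h$ and $\int h\,d\nu<\infty$. If $G>0$,
then $g=h\wedge G(\cdot,x_0)$ will do.

\begin{theorem}\label{main}
Let $L$ be symmetric, let $\vartheta\colon(0,\infty)\to(0,1]$ be increasing with
\begin{equation}\label{dini}
 \int_0^1\vartheta(r)\,\frac{dr}r<\infty,
\end{equation}
and let $\ell$ be a Borel function on $U$ with $0<\ell\le h\,\vartheta(g/h)$.
Suppose that
\begin{equation}\label{step}
 \vp(x,t)\le\vp(x,t+\ell(x)),\qquad x\in U,\ t\ge0,
\end{equation}
or, more generally, that the moving averages
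$\vp_\ell(x,t):=\bigl(\Phi(x,t)-\Phi(x,t-\ell(x))\bigr)/\ell(x)$ satisfy
$\vp_\ell(x,s)\le C\vp_\ell(x,t)$ for $s\le t\le h(x)$. Then the following are
equivalent.
\begin{itemize}
\item[\rm(1)] Problem 1 has a minimizing solution.
\item[\rm(2)] $\bar\vp$ satisfies {\rm(BH)}.
\end{itemize}
\end{theorem}

If $\vp$ is increasing, then \eqref{step} holds, every solution is minimizing by
convexity of $\Phi$, and
$(1-\eta)\vp(x,\eta t)\le\bar\vp(x,t)\le\vp(x,t)$. So, for symmetric $L$,
Theorem~\ref{main} contains the theorem of Bogdan and Hansen. Condition
\eqref{step}, however, puts no restriction on the shape of $\vp(x,\cdot)$ within
one step. There it may have zeros and arbitrarily high peaks.

If $\vp$ does not depend on $x$, we can drop the word ``minimizing''. Let
$f\ge0$ be continuous on $\R$ and zero on $(-\infty,0]$, and let
$F(t):=\int_0^tf$. For an increasing function
$\ell\colon[0,\infty)\to[1,\infty)$ we define
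\[
 \tilde f(t):=\sup_{0<s\le t}\frac{F(s)}s,\qquad
 \tilde f_\ell(t):=\sup_{0<s\le t}\frac{F(s)-F(s-\ell(s))}{\ell(s)} .
\]
We call $\ell$ a \emph{Dini window} if $\int_1^\infty\ell(t)t^{-2}\,dt<\infty$.
For instance, we may have $\ell(t)=t/\log^\beta t$ for large $t$, with $\beta>1$.

\begin{theorem}\label{auto}
Let $U$ be a bounded Lipschitz domain in $\R^d$, $d\ge2$, let $L$ be as in
{\rm(i)} or {\rm(ii)}, let $\mu$ be Lebesgue measure and $\vp(x,t)=f(t)$.
\begin{itemize}
\item[\rm(1)] If Problem 1 has a solution, then $\tilde f$ satisfies {\rm(BH)}.
\item[\rm(2)] If $\tilde f_\ell$ satisfies {\rm(BH)} for some Dini window $\ell$,
then Problem 1 has a minimizing solution.
\item[\rm(3)] Suppose that, for some Dini window $\ell$ and every $\eta\in(0,1)$,
\begin{equation}\label{mean}
 \tilde f_\ell(\eta t)=O(\tilde f(t))\quad\text{as }t\to\infty .
\end{equation}
Then Problem 1 has a solution if and only if $\tilde f$ satisfies {\rm(BH)}.
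\end{itemize}
\end{theorem}

Parts (1) and (2) hold for every $f$. The function $\tilde f$ is continuous and
increasing. So (3) says that $Lu=f(u)$ is solvable for exactly the same data $h$
as the monotone equation $Lu=\tilde f(u)$.

One would like to have (3) without any condition on $f$. This is false: for every
$\beta<1$, both (2) and (3) fail in the unit disc for $\ell(t)=t/\log^\beta t$
(Example~\ref{disc}). In Theorem~\ref{main} the condition \eqref{dini} is exactly
the right one, and for the heat operator even arbitrarily small steps can destroy
solvability (Examples~\ref{sharp}). We do not settle the endpoint $\beta=1$ in
Theorem~\ref{auto}, nor its analogue for the heat operator.

The linear case of the criterion is due to Grigor'yan and Hansen \cite{GH}. For
measure data and increasing absorption see \cite{BMP,BP,AM}. Among the works
without monotonicity, Baalal and Hansen \cite{BaH} solve the Dirichlet problem
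under a one-sided Lipschitz condition. The closest one is by Klimsiak \cite{K},
who treats symmetric operators and interior measure data by extending the method
of sub- and supersolutions of \cite{MP}. His assumption (A1) requires that
integrability of $\vp(\cdot,v_1)$ and $\vp(\cdot,v_2)$ imply that of
$\sup_{v_1\le t\le v_2}\vp(\cdot,t)$. It holds if $\vp$ is comparable to an
increasing function, but already fails for $t^q\sin^2t$, $q>1$. For boundary
blow-up solutions, the role of the primitive of an oscillating $f$ was shown in
\cite{DDGR}.

We borrow two classical devices. One is the comparison of a minimizer with finite
rather than infinitesimal perturbations, as in \cite{AC,GG}. The other is
Pohozaev's multiplier, which we combine with the symmetrization of a double
integral known from vortex dynamics \cite{Sch}.

Section~\ref{examples} contains examples and counterexamples. The symmetric
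setting is described in Section~\ref{setting}. In Section~\ref{minimality} we
prove the estimate which replaces the comparison principle of \cite{BH}.
Theorems~\ref{main} and \ref{auto} are derived from it in Sections~\ref{general}
and \ref{lipschitz}. Two auxiliary lemmas are proved in the Appendix.

We write $\sigma(v):=\int v\,d\sigma$ and $w:=g/h$. The letter $K$ always denotes
a compact subset of $U$, and $c,C$ are strictly positive constants which may
change from line to line. In $\R^d$ we put
$\delta(x):=\operatorname{dist}(x,\R^d\setminus U)$ and write $Ga$ for $G(a\,dx)$.

\section{Scope and limits in the standard examples}\label{examples}

\begin{examples}
Condition \eqref{mean} holds in each of the following cases.

(1) $f(t)\le f(t+T)$ for some $T\ge1$ and all $t$. Take $\ell=T$ and note that
$F(t)-F(t-T)$ is increasing. This covers every product of an increasing function
and a periodic one. Thus $t^q\sin^2t$ and $t^q$ admit the same data $h$.

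(2) $F(t)=t^{q+1}(1+O(\log^{-\beta}t))$ with $q>0$, $\beta>1$. Take
$\ell(t)=t/\log^\beta t$. Again the data are those of $t^q$.

(3) $F(\eta t)=O(F(t)/\log^2t)$ for every $\eta\in(0,1)$. Take
$\ell(t)=t/\log^2t$. In particular, every $f$ with $\log F(t)\sim t$ admits the
same data as $e^t-1$.
\end{examples}

Moreover, by Theorem~\ref{auto}(2), condition (BH) for
$\tilde f(t)\log^\beta(2+t)$, $\beta>1$, is sufficient for every $f$.

In our counterexamples narrow peaks of $\vp$, placed at successive levels, push
the solution down little by little.

\begin{lemma}\label{slide}
Let $L=\Delta$, let $\mu$ be Lebesgue measure, and let
$V_0\subset V_1\subset\cdots$ be relatively compact balls exhausting $U$. For
$k\ge1$ let $Q_k\subset V_k$ be Borel and $a_k>0$. Suppose that
\[
 q_k:=a_kG_{V_k}1_{Q_k}\ge c_kh\ \text{ on }V_{k-1},\qquad
 0<c_k\le\tfrac14,\qquad\sum c_k=\infty .
\]
Then there are $\eta_k\in[\frac12,1]$ such that Problem 1 has no solution for any
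locally bounded $\vp$ satisfying $\vp(x,t)\ge a_k$ whenever $x\in Q_k$ and
$0\le\eta_kh(x)-t\le q_k(x)$.
\end{lemma}

\begin{proof}
Split the indices into blocks $i<k\le j$ on which the sum of the $c_k$ lies in
$[\frac14,\frac12]$. In such a block let $\eta_k:=1-\sum_{k<m\le j}c_m$.

Let $u$ be a solution, and suppose that $u\le\eta_kh$ on $V_k$. The continuous
function $v:=u+q_k-\eta_kh$ satisfies $\Delta v=\vp(\cdot,u)-a_k1_{Q_k}\ge0$ on
$V_k\cap\{v>0\}$, and $v\le0$ on $\partial V_k$. So $v\le0$ on $V_k$, whence
$u\le(\eta_k-c_k)h$ on $V_{k-1}$. Starting from $u\le h$ on $V_j$, we arrive at
$u\le\frac34h$ on $V_i$. Thus $h-u\ge h/4$ on $U$, which is impossible for a
potential.
\end{proof}

\begin{examples}\label{sharp}
In (1) and (2) let $L=\Delta$, $U=\R^3$, $h=1$, $g=1\wedge|x|^{-1}$,
$V_k=B(0,2^k)$ and $Q_k=V_k\setminus V_{k-1}$. We take $\mu$ to be Lebesgue
measure and $\vp=0$ on $V_0$.

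(1) \emph{Condition \eqref{dini} is sharp.} Let $\vartheta\le1$ be any strictly
positive increasing function violating \eqref{dini}. Put
$\theta_k:=\vartheta(2^{-k})$ and
$b_k:=\theta_k/(4+\theta_1+\dots+\theta_k)$. Since $\sum\theta_k=\infty$, the
Abel--Dini theorem gives $\sum b_k=\infty$ and $\sum b_k^2/\theta_k<\infty$. Let
$a_k:=4^{-k}b_k$. By scaling, $q_k\le b_k$ on $V_k$ and $q_k\ge cb_k$ on $V_{k-1}$.

With $\eta_k$ from Lemma~\ref{slide}, choose a continuous $\theta_k$-periodic
function $0\le\pi_k\le1$ which equals $1$ on $[\eta_k-b_k,\eta_k]$ and has
integral at most $2b_k$ over a period. Let
\[
 \vp(x,t):=4a_k\,t\,\pi_k(t),\qquad x\in Q_k,\ t\ge0 .
\]
Then \eqref{step} holds with $\ell=\theta_k\le\vartheta(g)$ on $Q_k$. Moreover
$G\Phi(\cdot,1)\le C\sum b_k^2/\theta_k$, so $\bar\vp$ satisfies (BH) with
$A=\emptyset$. Yet, by Lemma~\ref{slide}, there is no solution at all.

(2) \emph{In Theorem~\ref{main} the solution has to be minimizing.} On $Q_k$ let
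$\vp(x,t):=\sin^2(2^k\pi t)$, $t\ge0$. Then \eqref{step} holds with
$\ell=2^{-k}\le g$, and $u=1$ is a solution. But $\bar\vp(\cdot,\frac12)=\frac12$
outside $V_0$. The spherical means of a potential tend to $0$, so a thin set
occupies a vanishing proportion of large spheres. Hence (BH) fails.

(3) \emph{Symmetry is needed.} Let $L$ be the heat operator on
$\R^d\times(0,1)$, $h=1$, and let $\theta_k\in(0,1]$ be arbitrary. Choose
integers $N_k\ge2^k/\theta_k$. Divide the time interval $(2^{-k},2^{1-k})$ into
$N_k$ consecutive intervals of equal length $\tau$, and put $b:=1/(2N_k)$. On the
$i$-th of them let $\vp:=2(b/\tau)\,t\,\pi(t)$. Here $\pi$ is
$\theta_k$-periodic as in (1), equal to $1$ on $[1-ib,1-(i-1)b]$.

Then \eqref{step} holds with the steps $\theta_k$, and
$G\Phi(\cdot,1)\le\sum2/(N_k\theta_k)\le2$. By the parabolic maximum principle,
used as in Lemma~\ref{slide}, a solution is at most $1-ib$ at the end of the
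$i$-th interval. So it is at most $\frac12$ on $U$, which is impossible.
\end{examples}

\begin{example}\label{disc}
Let $L=\Delta$, let $U$ be the unit disc, $0\le\beta<1$ and
$\ell(t):=(e+t)/\log^\beta(e+t)$. \emph{There are a smooth $f$ satisfying
\eqref{mean} and a harmonic $h>0$ such that
$G(\tilde f(h)+\tilde f_\ell(h))<\infty$, but Problem 1 has no solution.}

Choose $\gamma\in(\frac{1+\beta}2,1)$ and $n\in\mathbb N$ with
$\gamma(1+2/n)\le1$. For $b_k:=k^{-\gamma}/100$ we have
\[
 \sum k^\beta b_k^2<\infty,\qquad\sum b_k^{1+2/n}=\infty .
\]
Take $h,V_k,Q_k,M_k,N_k$ from Lemma~\ref{flat} and put $a_k:=\ve b_kM_kN_k^2$.
If $\ve>0$ is small, then $q_k\le b_kM_k$, and Lemma~\ref{slide} applies with
$c_k=cb_k^{1+2/n}$.

Let $0\le f_k\le a_k$ be smooth, equal to $a_k$ where $|t/M_k-\eta_k|\le2b_k$ and
zero where $|t/M_k-\eta_k|\ge3b_k$. Let $\omega$ be smooth and increasing, zero
for $t\le\frac1{10}$ and one for $t\ge\frac25$. We define
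\[
 f_0(t):=\sum_{k\ge1}k^\beta b_ka_k\,\omega(t/M_k),\qquad
 f:=f_0+\sum_{k\ge1}f_k .
\]
By Lemma~\ref{flat}(a) and Lemma~\ref{slide}, there is no solution.

On the other hand, $f_k$ vanishes below $2M_k/5$ and
$\int f_k\le6k^{-\beta}M_kf_0(2M_k/5)$. The $M_k$ grow geometrically and $f_0$ is
increasing, so $\int_0^t(f-f_0)\le C\ell(t)f_0(t)$. Hence
$\tilde f+\tilde f_\ell\le Cf_0$. Since $(1-\eta)f_0(\eta t)\le\tilde f(t)$, we get
\eqref{mean}. Finally, Lemma~\ref{flat}(c) yields
$\int f_0(h)\delta\,dx\le C\sum k^\beta b_k^2<\infty$, that is, $G(f_0(h))<\infty$.
\end{example}

\section{Symmetric balayage spaces}\label{setting}

Let $\W$ be the cone of positive hyperharmonic functions on $U$. For $p\in\W$ and
open $A\subset U$, let $R_p^A\in\W$ be the reduced function. The restriction of
$h$ to $U$ is a continuous real function in $\W$. We call $L$ \emph{symmetric} if
the following hold.
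\begin{itemize}
\item[(S1)] $G(x,y)=G(y,x)$. The real potentials on $U$ are exactly the real
functions $G\sigma$, $\sigma\ge0$, and such measures $\sigma$ are Radon.
\item[(S2)] Domination principle: if $G\sigma<\infty$, $p\in\W$ and $G\sigma\le p$
$\sigma$-a.e., then $G\sigma\le p$.
\item[(S3)] There is a transient regular symmetric Dirichlet form on $U$, with
extended space $(\F,\E)$, such that every $\sigma\ge0$ of finite energy
$\sigma(G\sigma)$ vanishes on sets of capacity zero and satisfies $G\sigma\in\F$
and $\E(G\sigma,v)=\sigma(v)$ for $v\in\F$.
\end{itemize}
For (i) and (ii) these properties are classical, see \cite{BlH,FOT,La}.

Elements of $\F$ are taken quasi-continuous, and $\E(v):=\E(v,v)$. We use that
$\F$ is a Hilbert space, that $\E(v^+)\le\E(v)$, that $\F\cap C_c(U)$ is dense,
and that convergent sequences have subsequences converging quasi-everywhere
\cite{FOT}. By exhaustion, it suffices in (S2) that all $G(1_K\sigma)$ are finite.

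Every $p\in\W$ is an increasing limit of real potentials. So (S1) gives
\begin{equation}\label{order}
 G\tau\le G\sigma\quad\Longrightarrow\quad\tau(p)\le\sigma(p)\ \text{ for all }p\in\W .
\end{equation}
In this case the energy of $\tau$ is at most that of $\sigma$. For the same
reason, and because $g>0$, $\nu(p)=0$ implies $p=0$.

We call a Borel function $a\ge0$ \emph{negligible} if
$G(1_{U\setminus A}a\mu)<\infty$ for some thin set $A$.

\begin{lemma}\label{negl}
If $G(1_Ka\mu)<\infty$ for all $K$, the following are equivalent.
\begin{itemize}
\item[\rm(1)] $a$ is negligible.
\item[\rm(2)] $\int_{U\setminus A}ga\,d\mu<\infty$ for some thin set $A$.
\item[\rm(3)] For every $\ve>0$ there is $p\in\W$ with $\nu(p)<\ve$ and
$\int_{\{p<h\}}ga\,d\mu<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(1)$\Rightarrow$(2): Add to $A$ the thin set $\{G(1_{U\setminus A}a\mu)>h\}$. For
the enlarged set, $G(1_{U\setminus A}a\mu)\le h$ by (S2). Integrate with respect
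to $\nu$.

(2)$\Rightarrow$(3): Let $q\le h$ be a potential with $q=h$ on $A$. As
$K\uparrow U$, the functions $p:=R_q^{U\setminus K}$ decrease to $0$, and
$\{p<h\}\subset K\cup(U\setminus A)$.

(3)$\Rightarrow$(1): Choose $p_i\in\W$ and compact sets $K_i\uparrow U$ such that
$\nu(p_i)$ and $\int_{\{p_i<h\}\setminus K_i}ga\,d\mu$ are less than $2^{-i}$.
Choose $C_i$ with $C_ig\ge h$ on $K_{i+1}$, and let
\[
 D:=K_1\cup\bigcup_i\bigl(\{p_i<h\}\cap(K_{i+1}\setminus K_i)\bigr),\qquad
 q:=G(1_Da\mu)+\sum_ip_i\wedge(C_ig).
\]
Then $q$ is the sum of a series of real potentials, and $\nu(q)<\infty$. The
greatest harmonic minorant of $q\wedge h$ lies below every tail of this series.
So its $\nu$-integral vanishes, and it is zero. Hence $q\wedge h$ is a potential
and $A:=\{q\ge h\}$ is thin. Since $U\setminus A\subset D$, (S2) yields
$G(1_{U\setminus A}a\mu)\le h$.
\end{proof}

\section{Consequences of minimality}\label{minimality}

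In this section $L$ is symmetric and $\vp$ is arbitrary. Values above $h$ play no
role, so we redefine $\vp(x,t):=\vp(x,h(x))$ for $t>h(x)$. Then $\vp\le\vp^*$.

Let $(K_i)$ be a compact exhaustion of $U$ and
\[
 E_n:=\bigcup_{i\le n}K_i\cap\{G(1_{K_i}\vp^*\mu)\le ng\},\qquad
 \mu_n:=1_{E_n}\mu,\qquad\lambda_n:=\vp^*\mu_n .
\]
Then $E_n\uparrow U$ and, by (S2), $G\lambda_n\le n^2g$. So $\lambda_n$ has finite
energy and $\lambda_n(h)<\infty$.

\begin{lemma}\label{trunc}
For every $n$ there is $u_n\ge0$ such that $\sigma_n:=\vp(\cdot,u_n)\mu_n$
satisfies $u_n+G\sigma_n=h$ and
\begin{equation}\label{minn}
 \sigma_n(\chi)\le\tfrac12\E(\chi)
 +\int\bigl(\Phi(\cdot,u_n+\chi)-\Phi(\cdot,u_n)\bigr)d\mu_n,\qquad\chi\in\F .
\end{equation}
In particular, $\sigma_n(g)=\nu(G\sigma_n)\le\nu(h)$.
\end{lemma}

\begin{proof}
Let $\lambda:=\lambda_n$. The embedding of $\F$ in $L^1(\lambda)$ is compact.
Indeed, let $z_j\to0$ weakly in $\F$. Along a subsequence,
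$e_j:=\operatorname{sgn}z_j$ has a weak$^*$ limit $e$ in $L^\infty(\lambda)$. The
functions $G((e_j-e)\lambda)$ tend to $0$ pointwise and are bounded by
$2G\lambda\in L^1(\lambda)$. So their energy tends to $0$, and
$\lambda(|z_j|)=\E(z_j,G(e_j\lambda))\to0$.

The integral in
\[
 J(z):=\tfrac12\E(z)+\int\bigl(\Phi(\cdot,h-z)-\Phi(\cdot,h)\bigr)d\mu_n
\]
is Lipschitz continuous on $L^1(\lambda)$. So $J$ is coercive and weakly lower
semicontinuous on $\F$, and has a minimizer $z$. The Euler equation and (S3) give
$z=G(\vp(\cdot,h-z)\mu_n)$. We take this version of $z$ and put $u_n:=h-z$. Since
$\sigma_n$ is carried by $\{z<h\}$, (S2) shows that $u_n\ge0$. Finally,
\eqref{minn} is the inequality $J(z)\le J(z-\chi)$.
\end{proof}

Here is our main estimate. It bounds $\sigma_n$ by increments of $\Phi$ alone,
and only by increments below $h-p$.

\begin{proposition}\label{key}
Let $p\in\W$ and
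\[
 \omega_p(x,s):=\sup\bigl\{\Phi(x,t)-\Phi(x,t-s)\colon t\le(h-p)^+(x)\bigr\},
 \qquad s\ge0 .
\]
There are measures $\tau_n\ge0$ with $\tau_n(g)\le\nu(p)$ such that, for all
positive $\chi\in\F$,
\[
 \sigma_n(\chi)\le\tau_n(\chi)+\tfrac12\E(\chi)+\int\omega_p(\cdot,\chi)\,d\mu .
\]
\end{proposition}

\begin{proof}
Let $z:=G\sigma_n$. By (S1), $z\wedge p=G\tau_n$ for a measure $\tau_n$. It has
finite energy, and $\tau_n(g)=\nu(z\wedge p)\le\nu(p)$. Put
\[
 v:=(z-p)^+=z-G\tau_n\in\F,\qquad\xi:=v\wedge\chi .
\]
Then $\xi\ge0$ and $v-\xi=(v-\chi)^+$. Therefore
\begin{align*}
 \sigma_n(\xi)-\tfrac12\E(\xi)&\ge\E(v,\xi)-\tfrac12\E(\xi)
   =\tfrac12\E(v)-\tfrac12\E((v-\chi)^+)\\
 &\ge\tfrac12\E(v)-\tfrac12\E(v-\chi)
   =\sigma_n(\chi)-\tau_n(\chi)-\tfrac12\E(\chi).
\end{align*}
On $\{\xi>0\}$ we have $u_n+\xi\le u_n+v=h-p$. So, by \eqref{minn}, the left side
is at most $\int\omega_p(\cdot,\chi)\,d\mu$.
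\end{proof}

\begin{lemma}\label{limit}
If $\inf_K\sup_n\int_{U\setminus K}g\,d\sigma_n=0$, then Problem 1 has a
minimizing solution.
\end{lemma}

\begin{proof}
Write $\sigma_n=e_n\vp^*\mu$ with $0\le e_n\le1$. Along a subsequence,
$e_n\to e$ weakly$^*$ in $L^\infty(\vp^*\mu)$. Let $\sigma:=e\vp^*\mu$. For every
$K$, the functions $G(1_K\sigma_n)\le h$ converge pointwise to $G(1_K\sigma)$.
Hence $u:=h-G\sigma\ge0$ and $\sigma(g)\le\nu(h)$. For every $m$,
\[
 \lambda_m\bigl(G(1_{U\setminus K}(\sigma_n+\sigma))\bigr)
 \le m^2\int_{U\setminus K}g\,d(\sigma_n+\sigma),
\]
which is small for large $K$, uniformly in $n$. So $u_n\to u$ in
$L^1(\lambda_m)$, and a further subsequence converges $\vp^*\mu$-a.e. By
continuity of $\vp$, we get $\sigma=\vp(\cdot,u)\mu$. Dominated convergence in
\eqref{minn} gives \eqref{min}.
\end{proof}

\section{The criterion for general symmetric operators}\label{general}

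Let $L$, $\vartheta$ and $\ell$ be as in Theorem~\ref{main}. For $\eta\in(0,1)$
we define
\[
 a^\eta(x):=\sup_{t\le\eta h(x)}\vp_\ell(x,t),\qquad
 a_\eta(x):=\inf_{\eta h(x)\le t\le h(x)}\vp_\ell(x,t).
\]
Both functions are at most $\vp^*$. The next result assumes no monotonicity.

\begin{theorem}\label{twosided}
\begin{itemize}
\item[\rm(1)] If every $a^\eta$ is negligible, there is a minimizing solution.
\item[\rm(2)] If there is a minimizing solution, every $a_\eta$ is negligible.
\end{itemize}
\end{theorem}

\begin{proof}
We decompose $g$ along the level sets of $w$. For $r>0$ write
$g\wedge(rh)=G\nu_r$. By \eqref{order},
$\E(G\nu_r)\le r\nu_r(h)\le r\nu(h)$. So the functions
\[
 \chi_k:=g\wedge(2^{1-k}h)-g\wedge(2^{-k}h),\qquad k\ge1,
\]
are positive elements of $\F$ with $\E(\chi_k)\le6\cdot2^{-k}\nu(h)$. We have
$\chi_k=0$ on $\{w\le2^{-k}\}$, $\chi_k=2^{-k}h$ on $\{w\ge2^{1-k}\}$, and
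$\sum_{k>N}\chi_k=g\wedge(2^{-N}h)$.

Let $\theta_k:=\sum_{j=1}^k(3/4)^{k-j}\vartheta(2^{2-j})$. By \eqref{dini},
\[
 \sum\theta_k<\infty,\qquad\theta_{k+1}\ge\tfrac34\theta_k,\qquad
 \ell\le\theta_kh\ \text{ on }\{w\le2^{2-k}\}.
\]

(1) Fix $\eta$ and $\ve>0$. By Lemma~\ref{negl}, there is $p_0\in\W$ with
$\nu(p_0)<\ve$ such that $a:=1_{\{p_0<h\}}a^\eta$ satisfies $\int ga\,d\mu<\infty$.
Let $p:=(1-\eta)h+p_0$. Covering $[t-s,t]$ from the right by intervals of length
$\ell(x)$, we see that $\omega_p(\cdot,s)\le(s+\ell)a$. We apply
Proposition~\ref{key} to $2^k\theta_k\chi_k$ and divide by $2^k\theta_k$:
\[
 \sigma_n(\chi_k)\le\tau_n(\chi_k)+3\nu(h)\theta_k+\int\rho_ka\,d\mu,\qquad
 \rho_k:=\chi_k+\frac{\ell}{2^k\theta_k}1_{\{w>2^{-k}\}} .
\]
If $2^{-j}<w\le2^{1-j}$, then
$\sum_{k\ge j}\ell/(2^k\theta_k)\le2^{-j}h\sum_{i\ge0}(2/3)^i\le3g$. So
$\sum\rho_k\le4g$. Summing over $k>N$ we obtain
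\[
 \limsup_{N\to\infty}\,\sup_n\sigma_n\bigl(g\wedge(2^{-N}h)\bigr)
 \le\nu(p)\le(1-\eta)\nu(h)+\ve .
\]
Since $\eta$ and $\ve$ are arbitrary, $\int_{\{w\le r\}}g\,d\sigma_n\to0$ as
$r\to0$, uniformly in $n$.

Now fix $r$ and let $\sigma_n':=1_{\{w>r\}}\sigma_n$. Its energy is at most
$\sigma_n'(h)\le\nu(h)/r$. If $\phi\in\F\cap C_c(U)$ has support $K$, then
\[
 \int_{U\setminus K}g\,d\sigma_n'\le\sigma_n'\bigl((g-\phi)^+\bigr)
 \le\bigl(\E(g-\phi)\,\nu(h)/r\bigr)^{1/2},
\]
which can be made arbitrarily small. So Lemma~\ref{limit} applies.

(2) Let $u$ be minimizing and $\sigma:=\vp(\cdot,u)\mu$. For every positive
$\chi\in\F$,
\begin{equation}\label{down}
 \int\bigl(\Phi(\cdot,u)-\Phi(\cdot,u-\chi)\bigr)d\mu\le\sigma(\chi)+\tfrac12\E(\chi).
\end{equation}
Indeed, let $\phi_j\in\F\cap C_c(U)$ converge to $\chi$ in $\F$ and
quasi-everywhere. The functions $(\chi\wedge\phi_j)^+\le\chi$ have norm at most
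$\E(\chi)^{1/2}+\E(\chi-\phi_j)^{1/2}$. Apply \eqref{min} to their negatives and
use Fatou's lemma.

Let $\eta<\eta'<1$ and choose $N$ with $\theta_k\le\eta'-\eta$ for $k>N$. The set
\[
 A:=\{u<\eta'h\}\cup\{w>2^{1-N}\}
\]
is thin, since $h-u$ and $g$ are potentials. For $k>N$ let
$Z_k:=\{2^{1-k}<w\le2^{2-k}\}\setminus A$ and $\chi:=2^k\theta_k\chi_k$. On $Z_k$
we have $\chi=\theta_kh\ge\ell$ and $\chi_k\ge g/4$. There the interval
$[u-\chi,u]$ lies in $[\eta h,h]$ and contains at least $\chi/(2\ell)$
non-overlapping intervals of length $\ell$. So \eqref{down} gives
\[
 \tfrac18\int_{Z_k}ga_\eta\,d\mu\le\sigma(\chi_k)+3\nu(h)\theta_k .
\]
Since $\sigma(g)\le\nu(h)$, summation yields
$\int_{U\setminus A}ga_\eta\,d\mu<\infty$. Lemma~\ref{negl} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If \eqref{step} holds, then $\partial_t\vp_\ell\ge0$. So in either case
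$a^\eta\le Ca_\eta$. Since $\ell\le h$, we have $\Phi(\cdot,\eta h)\le2ha^\eta$.
For $\eta<\eta'<1$,
\[
 (\eta'-\eta)h\,a_\eta\le\int_{\eta h}^{\eta'h}\vp_\ell(\cdot,t)\,dt\le\Phi(\cdot,\eta'h).
\]
Hence (BH) for $\bar\vp$ is equivalent to the negligibility of all $a^\eta$, and
also to that of all $a_\eta$. Now apply Theorem~\ref{twosided}.
\end{proof}

\section{Application to Lipschitz domains}\label{lipschitz}

We assume the setting of Theorem~\ref{auto}. Its part (3) follows from (1) and
(2), since \eqref{mean} gives $\tilde f_\ell(\eta^2h)\le C(1+\tilde f(\eta h))$
and $G1$ is bounded.

Fix $x_0\in U$. Let $\nu$ be a multiple of Lebesgue measure on
$B(x_0,\delta(x_0)/2)$, so small that $g=G\nu\le h$. We recall three standard
facts.
\begin{itemize}
\item[(H1)] If $H\ge0$ is harmonic on $B(x,r)$, then $|\nabla H(x)|\le dH(x)/r$.
For $\alpha<2$ we require $H\ge0$ on $\R^d$, see \cite{BKN}. In particular, $h$,
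$g$ and $w$ are comparable to constants on each ball $B(y,\delta(y)/2)$, uniformly
in $y$.
\item[(H2)] If $p\in\W$ and $B$ is a ball with $8B\subset U$, then the mean of $p$
over $B$ is at most $C\inf_{2B}p$.
\item[(H3)] $G1_{\{\delta\le r\}}\le Cr^\alpha$ for all $r>0$.
\end{itemize}
To see (H3), let $q:=G1_{\{\delta\le r\}}$. By the exterior cone condition, the
process started in $\{\delta\le r\}$ leaves $U$ by time $r^\alpha$ with
probability at least $c$. So $q\le r^\alpha+(1-c)\sup q$ on this set, and then
everywhere by (S2).

Given $\eta\in(0,1)$, we use (H1) to choose $\kappa\in(0,\frac18]$ such that the
balls $B_y:=B(y,\kappa\delta(y))$ satisfy $\eta h(y)\le h\le h(y)/\eta$ on $2B_y$.
By (H1) and (H2) there is $N$, independent of $\eta$, such that for $p\in\W$
\begin{equation}\label{half}
 p\ge h\text{ on at least half of }B_y\quad\Longrightarrow\quad Np\ge h\text{ on }2B_y .
\end{equation}
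By Fubini's theorem there is $C_0$, also independent of $\eta$, such that for all
measures $\rho\ge0$ on $U$ and all $r>0$
\begin{equation}\label{fub}
 \int_{\{\delta<r\}}g\,d\rho\le C_0\int_{\{\delta<2r\}}g(y)\frac{\rho(B_y)}{|B_y|}\,dy,
 \qquad\int_Ug(y)\frac{\rho(2B_y)}{|B_y|}\,dy\le C_0\,\rho(g).
\end{equation}

\subsection{Sufficiency}

\begin{proof}[Proof of Theorem~\ref{auto}(2)]
Let $\psi:=\tilde f_\ell$. We cover $[(t-s)^+,t]$ from the right by adjacent
intervals of the form $[t'-\ell(t'),t']$. This gives
\begin{equation}\label{incr}
 F(t)-F(t-s)\le(s+\ell(t))\psi(t),\qquad s,t>0 .
\end{equation}
Fix $\eta$ and $\ve>0$. By Lemma~\ref{negl}, there is $p_0\in\W$ with
$\nu(p_0)<\ve$ and $\int_{\{p_0<h\}}g\psi(\eta h)\,dx<\infty$. Let $D$ be the set
of all $y$ such that $p_0<h$ on at least half of $B_y$. By \eqref{fub},
\begin{equation}\label{D}
 \int_Dg\,\psi(\eta^2h)\,dy<\infty .
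\end{equation}

Let $p:=(1-\eta^4)h+Np_0$. On $2B_y$ we have $h-p\le\eta^3h(y)$. If $y\notin D$,
then even $h-p\le0$ there, by \eqref{half}. Choose a smooth $\zeta$ with
$1_{B_y}\le\zeta\le1_{2B_y}$ and $\E(\zeta)\le C|B_y|\delta(y)^{-\alpha}$. We
apply Proposition~\ref{key} to $s\zeta$, use \eqref{incr} and divide by $s|B_y|$:
\[
 \frac{\sigma_n(B_y)-\tau_n(2B_y)}{|B_y|}\le
 Cs\,\delta(y)^{-\alpha}+C\,1_D(y)\Bigl(1+\frac{\ell(h(y))}s\Bigr)\psi(\eta^3h(y)).
\]
The infimum of the right side over $s>0$ is at most $Cb(y)$, where
\[
 b:=1_D\Bigl(\psi(\eta^3h)+\bigl(\delta^{-\alpha}\ell(h)\,\psi(\eta^3h)\bigr)^{1/2}\Bigr).
\]

We claim that $\int gb\,dy<\infty$. Let $t_j:=\eta^{-j}$,
$D_0:=D\cap\{h<t_1\}$, and $D_j:=D\cap\{t_j\le h<t_{j+1}\}$ for $j\ge1$. Put
$m_j:=\int_{D_j}g\,dy$ and $\psi_j:=\psi(\eta^2t_j)$. Then
$\psi(\eta^3h)\le\psi_j$ on $D_j$, and $\sum\psi_jm_j<\infty$ by \eqref{D}.

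For $j\ge1$, (H3) and (S2) show that
$G1_{D_j\cap\{\delta\le r\}}\le Cr^\alpha h/t_j$. Integration with respect to
$\nu$ gives
\[
 \int_{D_j\cap\{\delta\le r\}}g\,dy\le Cr^\alpha/t_j ,
\]
and for $j=0$ this follows directly from (H3). Hence
\[
 \int_{D_j}g\,\delta^{-\alpha/2}\,dy
 \le\int_0^\infty m_j\wedge\frac C{t_js^2}\,ds\le C(m_j/t_j)^{1/2}.
\]
By the Cauchy--Schwarz inequality and the Dini condition,
\[
 \int gb\,dy\le\sum_j\psi_jm_j
 +C\Bigl(\sum_j\frac{\ell(t_{j+1})}{t_j}\Bigr)^{1/2}\Bigl(\sum_j\psi_jm_j\Bigr)^{1/2}<\infty .
\]

Now \eqref{fub} yields
\[
 \limsup_{r\to0}\,\sup_n\int_{\{\delta<r\}}g\,d\sigma_n\le C_0^2\,\nu(p)
 \le C_0^2\bigl((1-\eta^4)\nu(h)+N\ve\bigr).
\]
Since $\eta$ and $\ve$ are arbitrary, Lemma~\ref{limit} applies.
\end{proof}

\subsection{Necessity}

A solution need not be minimizing, so we vary the independent variable instead.
First we arrange for enough regularity.

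\begin{lemma}\label{smooth}
It suffices to prove Theorem~\ref{auto}{\rm(1)} for locally Lipschitz $f$.
\end{lemma}

\begin{proof}
Let $u$ be a solution and $\sigma:=f(u)\,dx$. Choose a locally Lipschitz $f_1$
with $0\le f_1\le f\le f_1+1$. Since $\tilde f\le\widetilde{f_1}+1$, we only need
a solution for $f_1$. Let $\vp(x,t):=f_1(t)\wedge f_1(t\vee u(x))$.

Suppose that $v+G\sigma'=h$ with $v\ge0$ and $0\le\sigma'\le\vp(\cdot,v)\,dx$.
Then $(\sigma'-\sigma)^+$ is carried by $\{v>u\}$, where
$G((\sigma'-\sigma)^+)<G((\sigma'-\sigma)^-)$. By (S2), $G\sigma'\le G\sigma$,
that is, $v\ge u$.

This applies to the measures $\sigma_n$ of Lemma~\ref{trunc} for $\vp$. By
\eqref{order}, $\int_{U\setminus K}g\,d\sigma_n\le\sigma(R_g^{U\setminus K})$,
which tends to $0$ as $K\uparrow U$. So Lemma~\ref{limit} provides a solution $v$
for $\vp$. It satisfies $v\ge u$, and hence $\vp(\cdot,v)=f_1(v)$.
\end{proof}

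From now on let $f$ be locally Lipschitz and let $u$ be a solution. Iterating the
interior H\"older estimates (see \cite[Section 2]{Si} for $\alpha<2$), we get
$u\in C^1(U)$.

\begin{lemma}\label{poho}
Let $y\in U$ and $r:=\delta(y)/8$. Let $Y$ be a smooth vector field which vanishes
outside $B(y,r)$ and satisfies $|Y|+r|DY|\le1$. Then
\[
 \Bigl|\int Y\cdot\nabla(F(u))\,dx\Bigr|\le C\,\frac{h(y)}r\int_{B(y,4r)}f(u)\,dx .
\]
\end{lemma}

\begin{proof}
Let $a:=\zeta f(u)$, where $\zeta$ is smooth and
$1_{B(y,2r)}\le\zeta\le1_{B(y,4r)}$. Let $\Gamma(x)=c|x|^{\alpha-d}$ be the
fundamental solution of $-L$. If $d=\alpha=2$, take
$\Gamma(x)=(2\pi)^{-1}\log(24r/|x|)$. Comparison with the Green function of
$B(y,8r)$ shows that, for $x,x'\in B(y,4r)$,
\[
 |x-x'|\,|\nabla\Gamma(x-x')|\le C\,\Gamma(x-x')\le C\,G(x,x').
\]
Hence $0\le\Gamma*a\le CGa\le Ch(y)$ on $B(y,4r)$.

The function $H:=u+\Gamma*a$, with $u=h$ outside $U$, is harmonic and positive on
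$B(y,2r)$. If $\alpha<2$, it is positive on $\R^d$. By (H1),
$|\nabla H|\le Ch(y)/r$ on $B(y,r)$. Now
\[
 \int Y\cdot\nabla(F(u))\,dx=\int a\,Y\cdot\nabla H\,dx-\int a\,Y\cdot\nabla(\Gamma*a)\,dx,
\]
and the first integral on the right has the required bound. Since $\nabla\Gamma$
is odd, the second one equals
\[
 \tfrac12\iint\bigl(Y(x)-Y(x')\bigr)\cdot\nabla\Gamma(x-x')\,a(x)a(x')\,dx\,dx' .
\]
(If $\alpha\le1$, first replace $|x|$ by $(|x|^2+\ve^2)^{1/2}$ in $\Gamma$. We may
let $\ve\to0$ because $a$ and $Y$ are Lipschitz.) Its modulus is at most
$Cr^{-1}\int a\,(\Gamma*a)\,dx\le Cr^{-1}h(y)\int a\,dx$.
\end{proof}

A Lipschitz domain is a John domain. So there is $\Lambda\ge2$ such that every
$x\in U$ is joined to $x_0$ by a curve $\gamma_x$, parametrized by arc length from
$x$, with $t\le\Lambda\delta(\gamma_x(t))$. Let
$S(y):=U\cap B(y,3\Lambda\delta(y))$. We note that
\begin{equation}\label{john}
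 |y-\gamma_x(t)|<\tfrac12\delta(\gamma_x(t))\quad\Longrightarrow\quad
 t\le2\Lambda\delta(y)\ \text{ and }\ x\in S(y).
\end{equation}
For Borel functions $a\ge0$ let
\[
 Ta(x):=\int_{\{y\colon x\in S(y)\}}a(y)\,\delta(y)^{-d}\,dy .
\]
Lemma~\ref{shadow}, applied to multiples of $1$ and of $h$, shows that
$g\le Cg(y)$ and $w\le Cw(y)$ on $S(y)$. By Fubini's theorem,
\begin{equation}\label{T}
 \int g\,Ta\,dx\le C\int ga\,dx,\qquad\int w\,Ta\,dx\le C\int wa\,dx .
\end{equation}

\begin{proposition}\label{Fu}
$\int_Ug\,F(u)/h\,dx<\infty$.
\end{proposition}

\begin{proof}
Let $\zeta$ be smooth with $1_{B(0,1/2)}\le\zeta\le1_{B(0,1)}$. Put $r:=\delta/8$
and
\[
 m(y):=\int F\bigl(u(y+r(y)\xi)\bigr)\,\zeta(\xi)\,d\xi .
\]
This function is locally Lipschitz. Along $\gamma=\gamma_x$ its derivative is
a.e.\ equal to $r^{-d}\int Y\cdot\nabla(F(u))$, where
$Y(\gamma+r\xi)=(\dot\gamma+\dot r\xi)\zeta(\xi)$. By Lemma~\ref{poho},
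\[
 \Bigl|\frac d{dt}m(\gamma(t))\Bigr|\le
 C\int_{B(\gamma(t),\delta(\gamma(t))/2)}h\,f(u)\,\delta^{-d-1}\,dy .
\]
Integrating in $t$ and using \eqref{john}, we get $m\le m(x_0)+CT(hf(u))$. By
Fubini's theorem and \eqref{T},
\[
 \int wF(u)\,dx\le C\int wm\,dx\le C+C\int gf(u)\,dx\le C+C\nu(h).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{auto}(1)]
Fix $\eta$. Call $y$ \emph{good} if $u\ge\eta h$ on at least half of $B_y$, and
\emph{bad} otherwise. For $0<\ve<\delta(x_0)$, let $A$ be the union of the balls
$B_y$ and $A'$ the union of the sets $S(y)$, both over all bad $y$ with
$\delta(y)<\ve$.

By \eqref{half}, the potential $z:=h-u$ satisfies $Cz\ge h$ on $A$. So
$R_h^A\le CR_z^{\{\delta<2\ve\}}$, and $\nu(R_h^A)\to0$ as $\ve\to0$. By
Lemma~\ref{shadow}, $R_g^{A'}\le CR_g^A$, with $C$ independent of $\ve$. Writing
$R_g^A=G\nu^A$, we have $\nu(R_h^A)=\nu^A(h)$ by symmetry of balayage, and
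likewise for $A'$. So \eqref{order} shows that $p:=R_h^{A'}$ satisfies
\[
 \nu(p)\le C\nu(R_h^A)\to0\qquad\text{as }\ve\to0 .
\]

Now fix $\ve$ and let $s_0:=\max\{h(y)\colon\delta(y)\ge\ve\}$. Let $x\notin A'$
and $s_0<s\le\eta^2h(x)$. There is a point $y$ on $\gamma_x$ with
$\eta^2h(y)=s$. Then $\delta(y)<\ve$ and $x\in S(y)$, so $y$ is good. Hence
$u\ge s$ on half of $B_y$. Since $F$ is increasing, \eqref{john} gives
\[
 \frac{F(s)}s\le C\delta(y)^{-d}\int_{B_y}\frac{F(u)}h\le C\,T\bigl(F(u)/h\bigr)(x).
\]
Thus $\tilde f(\eta^2h)\le\tilde f(s_0)+CT(F(u)/h)$ on
$U\setminus A'\supset\{p<h\}$. By \eqref{T} and Proposition~\ref{Fu},
$\int_{\{p<h\}}g\tilde f(\eta^2h)\,dx<\infty$. By Lemma~\ref{negl},
$\tilde f(\eta^2h)$ is negligible.
\end{proof}

\section{Appendix}

\subsection{A consequence of the boundary Harnack principle}

We keep the notation of Section~\ref{lipschitz}. The boundary Harnack principle
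(\cite{JK} for $\alpha=2$, \cite{B} for $\alpha<2$) states the following. Let
$\xi\in\partial U$ and $\rho\le\rho_0(U)$. Consider two positive functions on
$\R^d$ which are strictly positive and harmonic on $U\cap B(\xi,\rho)$ and vanish
continuously on $B(\xi,\rho)\setminus U$. Then their ratio varies at most by a
factor $C$ on $U\cap B(\xi,c\rho)$, where $c$ and $C$ depend only on $U$ and
$\alpha$.

\begin{lemma}\label{shadow}
There is $C$, depending on $\kappa$ but not on $y$, such that every $p\in\W$ with
$p\ge g$ on $B_y$ satisfies $Cp\ge g$ on $S(y)$.
\end{lemma}

\begin{proof}
Let $r:=\delta(y)$ and $q:=r^{-\alpha}G1_{B_y}$. Then $q\ge c$ on $B_y$, and
$q\le C$ by (H3). By (S2), $Cp\ge g(y)q$. So we have to show that $g/q\le Cg(y)$
on $S(y)$.

For any fixed $c_0>0$, this bound holds at all $x$ with
$|x-y|\le(3\Lambda+2)r$ and $\delta(x)\ge c_0r$. Indeed, such points are joined to
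$y$ by Harnack chains of bounded length, and we apply (H1) to $g$ and (H2) to $q$.

If $x\in S(y)$ and $\delta(x)<c_0r$, let $\xi$ be a nearest boundary point. For a
small fixed $c_1$, the ball $B(\xi,c_1r)$ meets neither $B_y$ nor the support of
$\nu$. If $c_0$ is small enough, the boundary Harnack principle compares $g/q$ at
$x$ with its value at a point of the first kind.
\end{proof}

\subsection{A harmonic function with many flat spots}

\begin{lemma}\label{flat}
Let $U$ be the unit disc, $n\in\mathbb N$, $M_k:=100^k/2$, and let $(b_k)$ be a
decreasing sequence in $(0,\frac1{100}]$. There are a harmonic function $h>0$,
concentric discs $V_k\uparrow U$, compact sets $Q_k\subset V_k$, integers $N_k$
and constants $c,C$ such that, for all $k\ge1$,
\begin{itemize}
\item[\rm(a)] $|h-M_k|\le b_kM_k$ on $Q_k$,
\item[\rm(b)] $N_k^2G_{V_k}1_{Q_k}\le C$, and
$M_kN_k^2G_{V_k}1_{Q_k}\ge c\,b_k^{2/n}h$ on $V_{k-1}$,
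\item[\rm(c)] $\int_{\{h>M_k/10\}}\delta\,dx\le C/(M_kN_k^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P[E]$ denote the Poisson integral of the indicator of $E\subset\partial U$.
The function $P[\{\operatorname{Re}\xi^n>0\}]$ equals $\frac12+O(|z|^n)$ and takes
the value $\frac1{100}$ somewhere. Composing with an automorphism of $U$, we find
a finite union of arcs $E$ and a point $z_0\ne0$ such that $H:=100P[E]$ satisfies
\[
 H(0)=1,\qquad H(z)=50+O(|z-z_0|^n).
\]
Let $D_k$ be the closed disc with center $z_0$ and radius $cb_k^{1/n}$. Here $c$
is so small that $D_1\subset U\setminus\{0\}$ and $|H/50-1|\le b_k/3$ on $D_k$.

We construct finite unions of arcs $E_k$ and put $h_k:=100^kP[E_k]$. Start with
$E_0:=\partial U$ and $V_0:=B(0,\frac12)$. Given $E_{k-1}$ and $V_{k-1}$, choose a
finite union $E'$ of closed arcs in the interior of $E_{k-1}$ with
$2P[E']\ge P[E_{k-1}]$ on $\overline V_{k-1}$. For $N\in\mathbb N$ let
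\[
 E_k:=\{\xi\in E_{k-1}\colon\xi^N\in E\},\qquad
 Q_k:=\{z\colon z/|z|\in E',\ z^N\in D_k\}.
\]
Then $Q_k\subset\{\delta\le C/N\}$ and
\begin{equation}\label{HN}
 0\le100^{k-1}H(z^N)-h_k(z)\le100^kP[\partial U\setminus E_{k-1}](z).
\end{equation}

Let $N\to\infty$. The right side of \eqref{HN} tends to $0$ uniformly on $Q_k$.
For bounded $\phi$ on $\partial U$, the functions $\phi(\xi^N)$ converge
weakly$^*$ to the mean of $\phi$. Moreover, $G(x,e^{-s}\xi)/s$ tends to the
Poisson kernel as $s\to0$, uniformly in $\xi$ and locally uniformly in $x$. So,
locally uniformly on $U$,
\[
 h_k\to h_{k-1},\qquad N^2G1_{Q_k}\to\gamma_kP[E'],\qquad
 \gamma_k:=\frac1{2\pi}\int_{D_k}\frac{\log(1/|x|)}{|x|^2}\,dx\ge cb_k^{2/n}.
\]
We fix $N=N_k$ so large that $|h_k/M_k-1|\le b_k/2$ on $Q_k$ and, on
$\overline V_{k-1}$,
\[
 |\log(h_k/h_{k-1})|\le2^{-k}b_k/5,\qquad
 100^{k-1}N_k^2G1_{Q_k}>\tfrac13\gamma_kh_{k-1}.
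\]
Then we choose a disc $V_k$, of radius in $(1-2^{-k},1)$, containing $V_{k-1}$,
$Q_k$ and $\{|z|^{N_k}\le\frac12\}$. We take it so large that the last inequality
persists with $G_{V_k}$ in place of $G$.

The limit $h:=\lim h_k$ is harmonic, and $|h/h_k-1|\le b_{k+1}/4$ on $V_k$. This
gives (a) and the lower bound in (b). The upper bound in (b) follows from (H3).

If $|z|^{N_k}\le\frac12$, then $H(z^{N_k})\le3$ by Harnack's inequality, and
\eqref{HN} yields $h(z)\le4\cdot100^{k-1}<M_k/10$. So the integral in (c) is at
most
\[
 \frac{10}{M_k}\int_{\{\delta<1/N_k\}}h\,\delta\,dx\le\frac{Ch(0)}{M_kN_k^2},
\]
by the mean value property.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AC} H.\,W. Alt and L.\,A. Caffarelli, Existence and regularity for a
minimum problem with free boundary, \emph{J. Reine Angew. Math.} 325 (1981),
105--144.
\bibitem{AM} A. Ancona and M. Marcus, Positive solutions of a class of semilinear
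equations with absorption and Schr\"odinger equations, arXiv:1309.2810.
\bibitem{BaH} A. Baalal and W. Hansen, Nonlinear perturbation of balayage spaces,
\emph{Ann. Acad. Sci. Fenn. Math.} 27 (2002), 163--172.
\bibitem{BlH} J. Bliedtner and W. Hansen, \emph{Potential Theory. An Analytic and
Probabilistic Approach to Balayage}, Springer, 1986.
\bibitem{B} K. Bogdan, The boundary Harnack principle for the fractional
Laplacian, \emph{Studia Math.} 123 (1997), 43--80.
\bibitem{BH} K. Bogdan and W. Hansen, Positive harmonically bounded solutions for
semi-linear equations, arXiv:2212.13999.
\bibitem{BKN} K. Bogdan, T. Kulczycki and A. Nowak, Gradient estimates for
harmonic and $q$-harmonic functions of symmetric stable processes,
\emph{Illinois J. Math.} 46 (2002), 541--556.
\bibitem{BMP} H. Brezis, M. Marcus and A.\,C. Ponce, Nonlinear elliptic equations
with measures revisited, \emph{Ann. of Math. Stud.} 163 (2007), 55--110.
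\bibitem{BP} H. Brezis and A.\,C. Ponce, Reduced measures on the boundary,
\emph{J. Funct. Anal.} 229 (2005), 95--120.
\bibitem{DDGR} S. Dumont, L. Dupaigne, O. Goubet and V. R\u adulescu, Back to the
Keller--Osserman condition for boundary blow-up solutions,
\emph{Adv. Nonlinear Stud.} 7 (2007), 271--298.
\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet Forms and
Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.
\bibitem{GG} M. Giaquinta and E. Giusti, On the regularity of the minima of
variational integrals, \emph{Acta Math.} 148 (1982), 31--46.
\bibitem{GH} A. Grigor'yan and W. Hansen, A Liouville property for Schr\"odinger
operators, \emph{Math. Ann.} 312 (1998), 659--716.
\bibitem{JK} D. Jerison and C. Kenig, Boundary behavior of harmonic functions in
non-tangentially accessible domains, \emph{Adv. Math.} 46 (1982), 80--147.
\bibitem{K} T. Klimsiak, Nonlinear elliptic equations with integro-differential
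divergence form operators and measure data under sign condition on the
nonlinearity, arXiv:2111.04393 (the version quoted here); revised version in
\emph{Adv. Nonlinear Stud.} (2025), doi:10.1515/ans-2023-0153.
\bibitem{La} N.\,S. Landkof, \emph{Foundations of Modern Potential Theory},
Springer, 1972.
\bibitem{MP} M. Montenegro and A.\,C. Ponce, The sub-supersolution method for weak
solutions, \emph{Proc. Amer. Math. Soc.} 136 (2008), 2429--2438.
\bibitem{Sch} S. Schochet, The weak vorticity formulation of the 2-D Euler
equations and concentration-cancellation, \emph{Comm. Partial Differential
Equations} 20 (1995), 1077--1104.
\bibitem{Si} L. Silvestre, Regularity of the obstacle problem for a fractional
power of the Laplace operator, \emph{Comm. Pure Appl. Math.} 60 (2007), 67--112.
\end{thebibliography}

\end{document}
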